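\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=22.5cm,width=15.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}

\title{On the Stein property of discrete quotients of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the unit ball of $\C^n$. For $n\geq3$ we construct a discrete free
group $\Gamma$ of automorphisms of $X$, with critical exponent arbitrarily close
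to $2$, such that every holomorphic function on $\Gamma\backslash X$ is constant.
In the opposite direction, we prove that a torsion-free discrete group has a
holomorphically convex quotient as soon as its critical exponent at infinity is
less than $2$. We also give conditions of this kind for $q$-convexity and
$q$-completeness.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an irreducible bounded symmetric domain, $S$ its compression
semigroup, and $\Gamma$ a discrete group acting freely on $X$. Achab, Betten and
Kr\"otz~\cite{ABK} conjectured that $\Gamma\backslash S$ is always Stein.
Miebach~\cite{Mie} disproved this with cocompact Fuchsian groups, and showed that
it does hold when $\Gamma\backslash X$ is Stein. This leaves the problem of
deciding which groups have a Stein quotient $\Gamma\backslash X$. We consider it
for the unit ball $X\subset\C^n$.

Two kinds of hypotheses have been used. The first concerns the abstract group.
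For $n=1$ the quotient is Stein exactly when $\Gamma$ is free, by the theorem of
Behnke and Stein. In every dimension it is Stein for cyclic
groups~\cite{dFI,Mie2}, for Schottky groups~\cite{MO}, and for all geometrically
finite free groups~\cite[Corollary~2]{Sar}. Freeness rules out the usual
obstructions: compact subvarieties, cusps of Heisenberg type, and homology above
the middle dimension. Our main result is that it does not even guarantee the
existence of one non-constant holomorphic function.

\begin{thmA}
For every $n\geq3$ and $\varepsilon>0$ there is a discrete free subgroup
$\Gamma\subset\PU(n,1)$ with the following properties.
\begin{enumerate}
\item Every holomorphic function on $\Gamma\backslash X$ is constant, and
$\Gamma\backslash X$ has no continuous plurisubharmonic exhaustion.
\item Every finitely generated subgroup of $\Gamma$ is convex cocompact, and so
has a Stein quotient.
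\item The critical exponent satisfies $\delta(\Gamma)<2+\varepsilon$.
\end{enumerate}
\end{thmA}

The second kind of hypothesis concerns growth. Dey and Kapovich~\cite{DK}
conjectured that $\Gamma\backslash X$ is Stein if $\delta(\Gamma)<2$, and proved
it for convex cocompact groups. Sarem~\cite{Sar} treated geometrically finite
groups, and Gao~\cite{Gao} has just settled the general case. By Theorem~A the
constant $2$ cannot be raised, even among free groups. We show, however, that it
is enough to bound the exponent at infinity
$\delta_\infty(\Gamma)\leq\delta(\Gamma)$, which vanishes for every convex
cocompact group, and that there is a similar statement in each degree.

\begin{thmB}
Let $\Gamma\subset\PU(n,1)$ be discrete and torsion-free, and let $1\leq q\leq n$.
If $q\geq2$, assume that every parabolic subgroup of $\Gamma$ has critical
exponent less than $q+1$.
\begin{enumerate}
\item If $\delta_\infty(\Gamma)<2q$, then $\Gamma\backslash X$ is $q$-convex. In
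particular, it is holomorphically convex if $\delta_\infty(\Gamma)<2$.
\item If $\delta(\Gamma)<2q$, then $\Gamma\backslash X$ is $q$-complete.
\end{enumerate}
\end{thmB}

The case $q=1$ of (2) is Gao's theorem. For $q\geq2$ it was known that
$\delta(\Gamma)<2q$ excludes compact subvarieties of dimension at least
$q$~\cite{CMW}. Under the hypothesis on cusps, which cannot be omitted, we obtain
the vanishing of all coherent cohomology in these degrees.

The first section collects the geometric tools. In the second we prove Theorem~B.
The counting of pairs of orbit points and the gluing over the thin part follow
Gao. What is new there is that only the visible orbit points are counted, the
others being covered by potentials of convex sets. The last section, which is
independent of the second, contains the proof of Theorem~A. As in the examples of
Forn\ae ss~\cite{For} and of Boc Thaler and Forstneri\v c~\cite{BF}, we make the
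hull of a fixed compact set grow at each step of an induction. The group obtained
has infinite rank. We do not know whether a free group can have a non-Stein
quotient when it is finitely generated, or when $n=2$.

\section{The ball and its discrete groups}

In this section we fix the notation and recall some facts on negative curvature,
for which we refer to~\cite{Bow}. We give $X$ the invariant metric of holomorphic
sectional curvature $-4$, so that $\tanh d(0,x)=\abs{x}$. Let
$\Gamma\subset\PU(n,1)$ be discrete and torsion-free, and put
$M=\Gamma\backslash X$.

The Gromov product is $(a|b)_x=\frac12\bigl(d(x,a)+d(x,b)-d(a,b)\bigr)$. It
extends to the boundary, where
\begin{equation}\label{Eqn:Gromov}
e^{2(\xi|\xi')_0}=\frac{2}{\abs{1-\langle\xi,\xi'\rangle}}.
\end{equation}
We fix a constant $c$ such that geodesic triangles are $c$-thin, such that
\[
(a|b)_x\geq\min\{(a|y)_x,(y|b)_x\}-c,\qquad
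(a|b)_x\leq d(x,[a,b])\leq(a|b)_x+c,
\]
and such that the closed convex hull of any set lies within distance $c$ of the
union of the segments joining its points. The last property goes back to Anderson,
see~\cite[\S2.5]{Bow}.

\begin{defn}[\cite{ST,CDST}]
For $E\subset\Gamma$ let $\delta(E)$ be the infimum of the $s>0$ such that
$\sum_{\gamma\in E}e^{-sd(o,\gamma o)}$ converges. For a non-empty compact set
$K\subset X$ let $\Gamma_K$ be the set of $\gamma$ for which there are $x,y\in K$
with $[x,\gamma y]\cap\Gamma K\subset K\cup\gamma K$. The \emph{exponent at
infinity} is $\delta_\infty(\Gamma)=\inf_K\delta(\Gamma_K)$.
\end{defn}

\begin{lem}\label{Lem:Excursion}
Let $o\in K$ and $b>0$. The set of $\gamma\in\Gamma$ such that $[o,\gamma o]$
meets $\Gamma K$ only within distance $b$ of its endpoints has exponent at most
$\delta(\Gamma_K)$. In particular, $\delta(P)\leq\delta_\infty(\Gamma)$ for every
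parabolic subgroup $P$.
\end{lem}

\begin{proof}
If $d(o,\gamma o)>2b$, follow the segment from its midpoint in both directions
until it first meets $\Gamma K$. This shows that $\gamma\in F\Gamma_KF$ for a fixed
finite set $F$.

If $P$ fixes $\xi\in\partial X$, the injectivity radius of $M$ tends to $0$ along
the ray $[o,\xi)$, so this ray leaves every compact subset of $M$. For
$\gamma\in P$ the segment $[o,\gamma o]$ lies within a bounded distance of
$[o,\xi)\cup\gamma[o,\xi)$. Hence the first assertion applies.
\end{proof}

A complex manifold is \emph{$q$-convex} if it has a smooth exhaustion whose Levi
form has at most $q-1$ non-positive eigenvalues outside a compact set. It is
\emph{$q$-complete} if this set can be taken empty. By~\cite{AG}, coherent
cohomology in degrees at least $q$ is then finite-dimensional, respectively zero.
Following Wu~\cite{Wu}, we use a stronger condition that is stable under sums.

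\begin{defn}
A continuous function on an open subset of $X$ is \emph{$q$-subharmonic} if its
restriction to every totally geodesic complex $q$-ball is subharmonic for the
induced metric. It is \emph{strictly} so if it is locally the sum of such a
function and a smooth strictly plurisubharmonic one.
\end{defn}

These notions make sense on $M$. For a smooth function they say that the Levi form
has non-negative, respectively positive, trace on every complex $q$-plane. Both
classes are stable under sums and finite maxima. The first is also stable under
locally uniform limits and under composition with increasing convex functions.
Convolution on $\PU(n,1)$ gives local smooth approximations. Hence Richberg's
patching by regularized maxima~\cite{Ri} applies: a strictly $q$-subharmonic
function is a uniform limit of smooth ones.

Let $\phi(r)$ be the multiple of
$\int_r^\infty(\cosh t)^{2-2q}(\cosh2t)^{-1}dt$ with $\phi(0)=1$. It is decreasing,
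and $\phi(r)=O(e^{-2qr})$.

\begin{lem}\label{Lem:Potential}
\begin{enumerate}
\item If $C\subset X$ is closed, convex and non-empty, then $-\phi(d(\cdot,C))$ is
$q$-subharmonic.
\item If $\delta(\Gamma)<2q$, then $M$ carries a positive strictly $q$-subharmonic
function.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to find, at each point $x$, a smooth function touching ours from
below whose Hessian at $x$ has non-negative trace on all complex $q$-planes. For
$x\in C$ take the constant $-1$.

Otherwise let $p$ be the projection of $x$ to $C$, and let $\nu$ be the unit vector
at $p$ pointing to $x$. Then
$C\subset\exp_p\{v;\ \operatorname{Re}\langle v,\nu\rangle\leq0\}$. The distance
$r$ to the latter set is smooth near $x$, and $r\leq d(\cdot,C)$ with equality at
$x$. The boundary of this set has vanishing second fundamental form at $p$. By the
Jacobi equation, the Hessian of $r$ at $x$ has eigenvalue $0$ on $\nabla r$,
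$2\tanh2r$ on $J\nabla r$, and $\tanh r$ on their orthogonal complement. Let $V$ be
a complex $q$-plane and $\lambda$ the squared norm of the projection of $\nabla r$
to $V$. The trace on $V$ of the Hessian of $-\phi(r)$ is
\[
-\phi'\cdot\bigl((2q-2\lambda)\tanh r+2\lambda\tanh2r\bigr)-\lambda\phi''
=-2q(1-\lambda)\,\phi'\tanh r\geq0.
\]

(2) The Hessian of $f=\log\cosh d(0,\cdot)$ has trace $2q$ on every complex
$q$-plane, and $\abs{\nabla f}<1$. So $-e^{-sf}$ is strictly $q$-subharmonic for
$\delta(\Gamma)<s<2q$, and we take
$\exp\bigl(-\sum_\gamma e^{-sf\circ\gamma}\bigr)$.
\end{proof}

\section{A sufficient condition for $\Gamma\backslash X$ to be $q$-convex}

We keep the notation of the previous section. We first separate the distant points
of the thick part from a given compact set.

\begin{prop}\label{Prop:Thick}
Suppose that $\delta_\infty(\Gamma)<2q$, and let $o\in M$ and $R,\epsilon>0$. There
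is an $R'$ with the following property. For every $x\in M$ with
$\operatorname{inj}(x)\geq\epsilon$ and $d(o,x)\geq R'$, there is a
$q$-subharmonic function $v\geq0$ on $M$ which vanishes on $B(o,R)$, is positive at
$x$, and is strictly $q$-subharmonic on $\{v>0\}$.
\end{prop}

\begin{proof}
We work in $X$. Choose $K$ with $\delta(\Gamma_K)<2q$. After moving $o$ and
enlarging $R$, we have $o\in K\subset B(o,R-2c)$. Fix $D>4c$ with
$\phi(D-4c)\leq\frac18$, and let $R'>D+R$.

Call $a\in\Gamma o$ \emph{visible} if some segment from $x$ to $\overline B(a,R)$
misses the open set $\Gamma B(o,R)$. Let $\mathcal V$ be the set of visible points,
with the weights $\mu(a)=e^{-2qd(x,a)}$. We claim that
\begin{equation}\label{Eqn:Pairs}
\sum_{a,b\in\mathcal V,\ (a|b)_x\leq D}\mu(a)\mu(b)\leq\eta^2,
\end{equation}
where $\eta>0$ is independent of $x$ and tends to $0$ as $R'\to\infty$.

Write such a pair as $(\alpha o,\alpha\gamma o)$. By thinness of triangles, $[a,b]$
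meets $\Gamma K$ only within $R+2c$ of its endpoints. By Lemma~\ref{Lem:Excursion},
$\gamma$ therefore lies in a fixed set of exponent less than $2q$. Moreover
$d(o,\gamma o)\geq2R'-2D$ and $\mu(a)\mu(b)\leq e^{-2qd(o,\gamma o)}$. For a given
$\gamma$, the points $\alpha^{-1}x$ are $2\epsilon$-separated and lie within $D+c$
of $[o,\gamma o]$, so their number is $O(1+d(o,\gamma o))$. Thus the sum is bounded
by the tail of a convergent series, which proves~\eqref{Eqn:Pairs}.

It follows that for some $a_*\in\mathcal V$ the set
$\mathcal V'=\{b\in\mathcal V;\ (a_*|b)_x\leq D\}$ has weight at most $\eta$. Let
$C(a,t)$ be the closed convex hull of $\{y;\ (y|a)_x\geq t\}$. Its distance from
$x$ is at least $t-2c$. Put
\[
C_*=C(a_*,D-2c),\qquad C_a=C\bigl(a,d(x,a)-2R\bigr)\quad(a\in\mathcal V').
\]
Choose numbers $\lambda_a\geq1$, only finitely many of them below any given bound,
with $\sum_{\mathcal V'}\lambda_a\mu(a)\leq2\eta$. The series
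\[
W=\phi\bigl(d(\cdot,C_*)\bigr)
+\sum_{a\in\mathcal V'}\lambda_a\,\phi\bigl(d(\cdot,C_a)\bigr)
\]
converges locally uniformly, $-W$ is $q$-subharmonic, and $W(x)\leq\frac14$ if $R'$
is large.

Let $y\in\Gamma o$ and $L>0$. The segment $[x,y]$ meets $\overline B(a,R)$ for some
visible $a$, and then $(y|a)_x\geq d(x,a)-R$. If $a\notin\mathcal V'$, we have
$B(y,L)\subset C_*$ as soon as $d(x,y)\geq D+L$. If $a\in\mathcal V'$, we have
$B(y,R)\subset C_a$, so that $W\geq\lambda_a\phi(L)$ on $B(y,L)$. In this case we
also have $B(y,L)\subset C_a$ as soon as $d(x,y)\geq d(x,a)+L$.

Consequently $W\geq1$ on $\Gamma B(o,R)$, and for each $L$ we have $W\geq1$ on all
but finitely many of the balls $B(y,L)$. The function
$u(z)=\frac12-W(z)+\frac14\abs{z}^2$ is strictly $q$-subharmonic, positive at $x$,
and negative where $W\geq1$. Hence $v=\max\{0,\sup_\gamma u\circ\gamma\}$ is locally
a finite maximum and has the required properties.
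\end{proof}

Next we treat the groups that occur in the thin part.

\begin{lem}\label{Lem:Thin}
Let $P$ be a cyclic loxodromic group, or a discrete torsion-free parabolic group
with $\delta(P)<q+1$. Then $P\backslash X$ has a positive smooth strictly
$q$-subharmonic exhaustion.
\end{lem}

\begin{proof}
A continuous one is enough. In the loxodromic case, add the squared distance from
the axis to the function of Lemma~\ref{Lem:Potential}(2).

In the parabolic case, realize $X$ as
$\{(\zeta,w)\in\C^{n-1}\times\C;\ t=\operatorname{Im}w-\abs{\zeta}^2>0\}$.
By~\cite{AX}, after a conjugation $P$ acts cocompactly on a connected subgroup
$\mathcal N$ of the Heisenberg group, and a subgroup of finite index acts freely on
$\mathcal N$ by translations. If $\mathcal N$ is abelian, then $P$ is virtually
abelian, and $P\backslash X$ is Stein by~\cite[Theorem~3]{Sar}.

Otherwise $\mathcal N=E\times\mathbb R$ for a real subspace $E\subset\C^{n-1}$.
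Counting orbit points in Heisenberg balls gives
$\delta(P)=1+\frac12\dim_{\mathbb R}E$, so $\dim_\C(E\cap iE)<q$. Let $Q$ be the
squared Euclidean distance from $\zeta$ to $E$. The map $(t,Q)$ from
$P\backslash X$ to $(0,\infty)\times[0,\infty)$ is proper. At the point $(0,i)$,
the Levi form of $f=(t+AQ)^{A+1}$ is a positive multiple of
\[
A\bigl(\operatorname{Levi}(Q)+\abs{\partial t}^2\bigr)-\abs{d\zeta}^2.
\]
The form in parentheses is semipositive with kernel $E\cap iE$. So for large $A$
the function $f$ is $q$-subharmonic near $(0,i)$. Applying $\mathcal N$ and the
dilations, we see that it is $q$-subharmonic on $\{Q<2\beta t\}$ for some
$\beta>0$. Now take
\[
\max\bigl\{t+AQ,\ (A+\beta^{-1})Q\bigr\}^{A+1}+\frac1t .
\]
Where $Q>\beta t$ the maximum is given by its second entry, which is
plurisubharmonic, and $1/t$ is strictly plurisubharmonic everywhere.
\end{proof}

\begin{proof}[Proof of Theorem B]
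For $q=1$ the hypothesis on parabolic subgroups follows from
Lemma~\ref{Lem:Excursion}. By the Margulis lemma there is an $\epsilon>0$ such that
each component $U_j$, $j=1,2,\dots$, of $\{\operatorname{inj}<2\epsilon\}$ is an
open subset of a quotient $P_j\backslash X$ as in Lemma~\ref{Lem:Thin}. Let $h_j$
be the exhaustion given by that lemma. Choose a smooth function $\chi\geq0$,
supported in $\bigcup U_j$ and equal to $1$ on $\{\operatorname{inj}\leq\epsilon\}$.
Put $\Psi=\chi\cdot(h_j+j)$ on $U_j$, and $\Psi=0$ elsewhere.

A locally finite sum of multiples of the functions of Proposition~\ref{Prop:Thick}
gives a $q$-subharmonic function $\rho\geq0$ which is proper on
$\{\operatorname{inj}\geq\epsilon\}$ and strictly $q$-subharmonic where it is
positive. Let $\lambda\geq0$ be a convex function that increases fast enough. Then
$\Psi+\lambda(\rho)$ is an exhaustion, and it is strictly $q$-subharmonic outside
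the compact set $\{\operatorname{inj}\geq\epsilon,\ \rho\leq1\}$. Smoothing it
proves that $M$ is $q$-convex. For $q=1$, holomorphic convexity follows by
Grauert's solution of the Levi problem.

If $\delta(\Gamma)<2q$, we first add a large multiple of the function of
Lemma~\ref{Lem:Potential}(2). The sum is strictly $q$-subharmonic everywhere, which
proves (2).
\end{proof}

\begin{ex}
\begin{enumerate}
\item If $\delta_\infty(\Gamma)<2$, then $M$ is Stein exactly when it has no compact
subvariety of positive dimension. This holds, for instance, when $\Gamma$ is free.
By~\cite{Mie}, the quotient of $S$ by any lift of $\Gamma$ to $\SU(n,1)$ is then
Stein as well.
\item Both bounds in Theorem~B(2) are sharp. A cocompact lattice of the $q$-ball
has exponent $2q$, and its quotient is not $q$-complete. A lattice of the Heisenberg
group of the $(q+1)$-ball has exponent $q+1$. Its quotient is a punctured disc
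bundle in a negative line bundle over an abelian variety of dimension $q$. Laurent
expansion in the fibres shows that $H^q(M,\mathcal O)$ has infinite dimension, so
this quotient is not even $q$-convex.
\end{enumerate}
\end{ex}

\section{A counterexample}

In this section we prove Theorem~A. The quotient will contain closed geodesics
$c_1,c_2,\dots$, and each $c_j$ will bound a compact holomorphic curve $\Sigma_j$.
This curve passes very often through a point of $c_j$, which forces the hull of a
neighbourhood of $c_j$ to contain a tube of controlled radius around $\Sigma_j$. It
also passes $N$ times through a point of $c_{j+1}$. If the radius exceeds a
multiple of $e^{-N}$, the hull of these $N$ branches of the tube contains a
neighbourhood of $c_{j+1}$.

Fix $n\geq3$ and $0<\alpha<\frac14$ with $s:=2+4\alpha<2+\varepsilon$. We write the
points of $\C^n$ as $(z,w)$ with $w=\sum w_ie_i\in\C^{n-1}$. A \emph{line} is the
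intersection of $X$ with a complex line through $0$. The distance between two lines
with unit directions $\xi,\xi'$ is
$\theta=(1-\abs{\langle\xi,\xi'\rangle})^{1/2}$. Let $L_0=\{w=0\}$, and let
$I=[0,10^{-4}]\times\{0\}\subset L_0$. We denote by $\ell$ the hyperbolic length
of $I$.

For a square $N=k^2$, let $\mathcal L_N$ be the set of the $N$ lines with directions
\[
(1,\lambda e_1),\qquad\lambda=(1+a/k)e^{2\pi ia'/k},\quad0\leq a,a'<k.
\]

\begin{lem}\label{Lem:Hull}
Let $v$ be plurisubharmonic on $X$. Suppose that $v\leq0$ at all points within
Euclidean distance $e^{-N}$ of $L\cap\{\abs{x}\leq\frac34\}$, for every
$L\in\mathcal L_N$. Then $v\leq0$ at all points within Euclidean distance
$\frac12e^{-N}$ of $I$.
\end{lem}

\begin{proof}
Consider $F(z,w_1)=\prod_\lambda(w_1-\lambda z)$ on the plane of the first two
coordinates. At a point of the sphere of radius $\frac12$ in this plane, order the
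factors by increasing modulus. For $i\geq2$ the $i$-th factor has modulus at least
$\frac1{70}\sqrt{i/N}$. Indeed, if $\abs{z}<\frac1{10}$, all factors exceed
$\frac14$. Otherwise we use that the $\lambda$ are $\frac1k$-separated, so that the
$i$-th nearest to $w_1/z$ is at distance at least $(\sqrt i-1)/2k$. Since
$N!\geq(N/e)^N$, we obtain on this sphere
\[
\abs{F}\geq120^{-N}\min_\lambda\abs{w_1-\lambda z}.
\]
For $x\in I$ we have $\abs{F(x)}\leq(2\cdot10^{-4})^N$. The curve $\{F=F(x)\}$
therefore meets the sphere within $\frac12e^{-N}$ of the lines. Apply the maximum
principle on the translates of this curve by vectors of norm at most
$\frac12e^{-N}$.
\end{proof}

We now fix the geometry along the geodesics $c_j$. The group
$H=\SU(1,1)\times\SU(n-1)$ acts on $X$ by
\[
(z,w)\mapsto\Bigl(\frac{az+b}{\bar bz+\bar a},\frac{Uw}{\bar bz+\bar a}\Bigr).
\]
It preserves $L_0$ and the function $\abs{w}/\sqrt{1-\abs{z}^2}$, which is the
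hyperbolic tangent of the distance from $(z,w)$ to its projection $(z,0)$. Let
$t_\ell\in\SU(1,1)$ be a translation of length $\ell$ along the real diameter. Let
$U_0\in\SU(2)$ be the real rotation of angle $1$ in the coordinates $(w_1,w_2)$.
Put $g_\pm=(\pm t_\ell,U_0)\in H$.

For a set $\mathcal A$ of lines, let $\partial\mathcal A\subset\partial X$ be the
union of their boundary circles. We choose, in $\PP^{n-1}\setminus\{L_0\}$, a
compact neighbourhood $\mathcal A$ of
$\{[1:\lambda e_1];\ 1\leq\abs{\lambda}\leq2\}$ and a compact neighbourhood
$\mathcal B$ of $[0:e_1+2ie_2]$ such that, for $g=g_+$ and for $g=g_-$,
\begin{equation}\label{Eqn:Disjoint}
\text{the sets $g^k\partial\mathcal A$ and $g^k\partial\mathcal B$, $k\in\Z$, are
pairwise disjoint.}
\end{equation}
This is possible because the directions $[U_0^ke_1]$ and $[U_0^k(e_1+2ie_2)]$ are
all distinct, and $\langle g\rangle$ acts properly on
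$\partial X\setminus\{(\pm1,0)\}$.

For small $\beta>0$, the interior of $\mathcal A$ contains the torus
\[
\mathbb T=\bigl\{[1:w];\ \abs{w_1}=1,\ \abs{w_i}=\beta\text{ for }i\geq2\bigr\},
\]
and the ball $\{\abs{x}<\frac34\}$ contains the closure of the polydisc
\[
\mathbb D=\bigl\{\abs{z}<\tfrac12,\ \abs{w_1}<\tfrac12,\
\abs{w_i}<\tfrac\beta2\text{ for }i\geq2\bigr\}.
\]
Choose distinct lines $L_1^*,L_2^*,\dots$ in $\mathcal A\setminus\mathbb T$ whose
set of accumulation points is $\mathbb T$. Each $L_j^*$ is at a distance
$\theta_j>0$ from the others. Finally, choose $0<r_1\leq1$ such that the closed
$r_1$-neighbourhood of $I$ lies in $\mathbb D$. From now on, $C$ and $O(1)$ denote
bounds that depend only on the choices made so far.

Next we build the curves. All surfaces are oriented, of curvature $-4$, with
geodesic boundary. For $m\geq3$ we use two pieces.
\begin{itemize}
\item Take the right-angled $2m$-gon with dihedral symmetry in which every second
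side has length $\frac12$, and double it along the other sides. This gives a sphere
$Y_m$ with $m$ holes of length $1$. We mark the centre of one of the two polygons.
By the formulas for Lambert quadrilaterals, the sides have bounded length and lie
at distance $\frac12\log m+O(1)$ from the centre.
\item Take the pair of pants with boundary lengths $\ell/m$, $1/m$, $1$, and its
$\Z/m$-covering with monodromies $1,-1,0$. This surface $Z_m$ has one boundary
component of length $\ell$, and $m+1$ holes of length $1$. The standard collars of
the two short geodesics lift to collars of width $\frac12\log m+O(1)$. The rest of
$Z_m$ lies within a bounded distance of the holes.
\end{itemize}
For a large square $N$ put
\[
m=\lceil N^{1-\alpha^2}\rceil,\qquad m'=\lceil N^{1+\alpha}\rceil,\qquad
b=\lceil N^{1+2\alpha}\rceil.
\]
Glue $b$ copies of $Y_m$ into a chain. To its free holes glue all the holes of
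$N+1$ copies of $Y_{m'}$ and of one copy of $Z_{m'}$. There is room, since
$Nm'=o(bm)$. Close the remaining holes with copies of a fixed one-holed torus. We
obtain a compact connected surface $\Sigma(N)$ of positive genus, whose boundary is
a single geodesic of length $\ell$.

The marked points of the $Y_m$ are called \emph{sources}. Among those of the
$Y_{m'}$, we call $N$ \emph{targets} and the last one the \emph{return point}. The
marked points have embedded discs, and the boundary has a collar, which are all
disjoint. Their radii $R$ (the width, for the collar) are $\frac12\log m+O(1)$ for
the sources and $\frac12\log m'+O(1)$ in all other cases.

\begin{lem}\label{Lem:Time}
Let $0<r\leq1$, and let $\Sigma'$ be $\Sigma(N)$ minus the open discs of radius
$r/2$ about the sources. Let $T\geq0$ be the solution of $\Delta T=-2$ on $\Sigma'$
which vanishes on $\partial\Sigma'$. Then $\max T\leq C(r)\,m\log N$. In particular,
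$\max T=o(N)$ for fixed $r$.
\end{lem}

\begin{proof}
The function $T$ is the expected exit time of Brownian motion from $\Sigma'$. We
have $\Delta\log\cosh d=2$ if $d$ is the distance to a point, and
$\Delta\log\cosh2d=4$ if $d$ is the distance to a geodesic. So the expected exit
time from a disc of radius $\varrho$, or from a collar of width $\varrho$, is at
most $\varrho$.

Let $E$ be the set of points within distance $\varrho=\frac12\log m+C$ of a source.
For suitable $C$, it contains everything outside the interiors of the polygons and
of the two collars. Hence, from any point, the motion reaches $E$ or exits in
expected time $O(\log N)$.

From a point of $E$, lift the motion to the disc. Run it until its distance from
the lifted source is $r/2$ or $\varrho+1$, or until it exits. This also takes
expected time $O(\log N)$. Since $\log\tanh d$ is harmonic, the motion has then
exited $\Sigma'$ with probability at least
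\[
\frac{\log\tanh(\varrho+1)-\log\tanh\varrho}{\abs{\log\tanh(r/2)}}
\geq\frac1{C(r)\,m}.
\]
Repeating these two steps and using the strong Markov property gives the bound.
\end{proof}

We can now define the group. Let $N_1,N_2,\dots$ be squares, and put
$\Sigma_j=\Sigma(N_j)$, $c_j=\partial\Sigma_j$ and $r_{j+1}=\frac12e^{-N_j}$. Each
condition imposed below holds once $N_j$ is large in terms of $j$, $\theta_j$ and
$r_j$. So the $N_j$ can be chosen one after the other.

Realize the universal covering $\widetilde\Sigma_j$ as a convex subset of the upper
half of $L_0$ having the real diameter as a boundary component. Let $p_j\in c_j$ be
the image of $0$. The free group $\pi_1(\Sigma_j)$ lifts to $\SU(1,1)$. Since
$\Sigma_j$ has positive genus and $U_0$ is a commutator in $\SU(2)$, there is also a
homomorphism $\pi_1(\Sigma_j)\to\SU(2)$ sending the boundary loop to $U_0$. Together
they embed $\pi_1(\Sigma_j)$ in $H$, and the boundary loop becomes $g_+$ or $g_-$.
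Thus $\Sigma_j$ is a holomorphic curve in $M_j=\pi_1(\Sigma_j)\backslash X$.

To each marked point $x$ of $\Sigma_j$ we assign a point $p_{i(x)}$ and a line
$L_x$.
\begin{itemize}
\item The sources get the point $p_j$, and $b$ lines of $\mathcal B$ contained in
$\C^3$, at mutual distances at least $b^{-1/4}/C$. This is possible because $\PP^2$
has real dimension $4$.
\item The targets get the point $p_{j+1}$ and the lines of $\mathcal L_{N_j}$, whose
mutual distances are at least $N_j^{-1/2}/C$.
\item The return point gets the point $p_1$ and the line $L_j^*$.
\end{itemize}
A \emph{family} is the set of sources of one surface, the set of targets of one
surface, or the set of all return points. We have $b^{1/2}=o(m)$ and $N=o(m')$. So
for any given constant $C_0$ we can arrange that all radii exceed $C_0$, and that
\begin{equation}\label{Eqn:Radii}
R(x)\geq C_0-\log\theta(L_x,L_{x'})
\quad\text{for all $x'\neq x$ in the family of $x$.}
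\end{equation}

Let $Y$ be the cell complex obtained from $\bigsqcup\Sigma_j$ by identifying each
marked point $x$ with $p_{i(x)}$. It is homotopy equivalent to a connected graph, so
$\Gamma=\pi_1(Y,p_1)$ is free. For each marked point $x$ of $\Sigma_j$, choose an
automorphism of $X$ which maps a lift of $x$ to $0$ and $L_0$ to $L_x$. It
identifies the germ of $M_j$ at $x$ with the germ of $M_{i(x)}$ at $p_{i(x)}$.
Continuation along paths yields a homomorphism $\Gamma\to\PU(n,1)$ and an
equivariant map $\Phi\colon\widetilde Y\to X$.

The components of the preimage of $\bigcup c_j$ in $\widetilde Y$ are called
\emph{axes}. The \emph{terminals} of $\widetilde\Sigma_j$ are its boundary
components and the lifts of the marked points. A \emph{bridge} is an oriented
geodesic arc in some $\Sigma_j$ which lifts to the shortest segment between two
distinct terminals. Its length is at least the sum of the radii at its two ends.

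Suppose that a bridge $\sigma$ ends at a marked point $x$, and that a bridge
$\sigma'$ starts at another point $x'$ of the same family. Seen from these points,
they define rays from $0$ in $L_x$ and $L_{x'}$, with endpoints $\xi$ and $\xi'$. We
put $\kappa(\sigma,\sigma')=(\xi|\xi')_0$. In all other cases we put
$\kappa(\sigma,\sigma')=0$. By~\eqref{Eqn:Gromov} and~\eqref{Eqn:Radii}, the radii
at the end of $\sigma$ and at the start of $\sigma'$ are at least
$\kappa(\sigma,\sigma')+C_0-1$.

\begin{prop}\label{Prop:Discrete}
If $C_0$ is large, the images of distinct axes are at distance at least $1$. The
homomorphism $\Gamma\to\PU(n,1)$ is injective with discrete image, and every
finitely generated subgroup is convex cocompact.
\end{prop}

\begin{proof}
Consider the graph whose vertices are the axes and the copies of the
$\widetilde\Sigma_j$ in $\widetilde Y$, with one edge for each terminal. It is the
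Bass--Serre tree of our decomposition of $Y$. Two points on distinct axes are
therefore joined by a path $a_0\sigma_1a_1\cdots\sigma_pa_p$, where the $\sigma_i$
are bridges, the $a_i$ are arcs of axes (possibly trivial), and consecutive bridges
meet their common axis through different terminals. Put
$\kappa_i=\kappa(\sigma_i,\sigma_{i+1})$ and $\kappa_0=\kappa_p=0$. Then
\begin{equation}\label{Eqn:Long}
\abs{\sigma_i}\geq\kappa_{i-1}+\kappa_i+2C_0-2.
\end{equation}
We identify the path with its image under $\Phi$. Let $x_0$ and $x_p$ be its
endpoints, and for $0<i<p$ let $x_i$ be the end of $\sigma_i$. We claim that
\begin{equation}\label{Eqn:Distance}
d(x_0,x_p)\geq\sum\abs{a_i}+\sum\abs{\sigma_i}-2\sum\kappa_i-Cp,
\end{equation}
where $C$ does not depend on $C_0$.

The bridges are long, and their angles with the axes are bounded below, since
$L_0\notin\mathcal A\cup\mathcal B$. Hence the part of the path between $x_{i-1}$
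and $x_i$ stays within a bounded distance of $[x_{i-1},x_i]$, and its length is
$d(x_{i-1},x_i)+O(1)$.

Prolong $\sigma_i$ and $\sigma_{i+1}$, away from their common axis, to rays with
endpoints $\xi$ and $\xi'$. Use the coordinates of the corresponding $M_j$, in which
the axis is the real diameter and has holonomy $g=g_\pm$. After applying a power of
$g$, we have $x_i\in I$, and $\xi$ lies in $\partial\mathcal A$, in
$\partial\mathcal B$, or in a fixed compact arc of the open upper half of
$\partial L_0$. The point $\xi'$ lies in one of the sets of~\eqref{Eqn:Disjoint} or
in $\partial L_0$. The two points are not both in $\partial L_0$, because an axis
bounds only one copy of a surface.

The sets of~\eqref{Eqn:Disjoint} miss $\partial L_0$ and accumulate only at
$(\pm1,0)$. So $\abs{\xi-\xi'}\geq1/C$, unless both points lie in
$\partial\mathcal A$ or both lie in $\partial\mathcal B$. In these two cases
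$(\xi|\xi')_{x_i}=\kappa_i$. Thus $(\xi|\xi')_{x_i}\leq\kappa_i+C$ always. We also
have $(x_{i-1}|\xi)_{x_i}\geq\abs{\sigma_i}-C$ and
$(x_{i+1}|\xi')_{x_i}\geq\abs{\sigma_{i+1}}-C$. With~\eqref{Eqn:Long},
hyperbolicity gives
\[
(x_{i-1}|x_{i+1})_{x_i}\leq\kappa_i+C.
\]
By induction it follows that $(x_0|x_{i+1})_{x_i}\leq\kappa_i+C+c$. Indeed, by the
previous step and~\eqref{Eqn:Long}, the product
$(x_0|x_{i-1})_{x_i}=d(x_{i-1},x_i)-(x_0|x_i)_{x_{i-1}}$ exceeds $\kappa_i+C+c$, and
hyperbolicity applies again. Summing these inequalities
proves~\eqref{Eqn:Distance}.

For large $C_0$, \eqref{Eqn:Long} and~\eqref{Eqn:Distance} give
$d(x_0,x_p)\geq p$. A non-trivial element of $\Gamma$ either moves the base axis to
another axis, or translates it by a non-zero multiple of $\ell$. So it moves $0$ by
at least $\ell$, which proves injectivity and discreteness.

The paths representing the elements of a finitely generated subgroup involve only
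finitely many $\Sigma_j$. For them the $\kappa_i$ are bounded, so the right side
of~\eqref{Eqn:Distance} is at least a fixed multiple of the length of the path.
Finitely generated subgroups of free groups are undistorted. Hence the orbit map is
a quasi-isometric embedding, and the subgroup is convex cocompact.
\end{proof}

From now on $\Gamma$ is a subgroup of $\PU(n,1)$, and $M=\Gamma\backslash X$. The
$c_j$ are closed geodesics of $M$ at mutual distances at least $1$.

\begin{prop}\label{Prop:Exponent}
If the $N_j$ are large enough, then $\delta(\Gamma)\leq s$.
\end{prop}

\begin{proof}
An element that moves the base axis is determined by its path
$a_0\sigma_1\cdots\sigma_pa_p$. For given bridges, the sum of $e^{-s\abs{a_i}}$ over
the possible arcs $a_i$ is bounded. By~\eqref{Eqn:Distance}, the Poincar\'e series
at $s$ is at most $C\sum_{p\geq0}(C\eta)^p$, where
\[
\eta=\sup_\sigma\sum_{\sigma'}e^{2s\kappa(\sigma,\sigma')-s\abs{\sigma'}}
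\]
and $\sigma'$ runs over all bridges. We shall show that the contribution of the
bridges $\sigma'$ of $\Sigma_j$ tends to $0$ as $N=N_j\to\infty$, uniformly in
$\sigma$. Then we can arrange that $C\eta<1$.

Consider the bridges starting at a marked point $x'$ of $\Sigma_j$, of radius $R$.
Draw them in $L_{x'}$ starting from $0$. On each of them take the point at distance
$\frac12\log m-C$ from its far end. The unit discs about these points lie in the
discs or collars of distinct terminals. So they are disjoint and lie outside
$B(0,R)$. Comparison with the area integral gives
\begin{equation}\label{Eqn:Sum1}
\sum e^{-s\abs{\sigma'}}\leq Cm^{-s/2}\int_R^\infty e^{(2-s)t}\,dt
\leq Cm^{-s/2}e^{(2-s)R}.
\end{equation}
Integrating over the funnel bounded by $c_j$ gives the same bound for the bridges
starting on $c_j$. The terms with $\kappa=0$ thus contribute at most $Cb\,m^{1-s}$.

Now suppose that $\sigma$ ends at a point $x\neq x'$ of the family of $x'$, and put
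$\theta=\theta(L_x,L_{x'})$. On the unit disc attached to $\sigma'$, the radial
direction differs from $\xi'$ by $O(e^{-2R})$. By~\eqref{Eqn:Radii} we have
$e^{-2R}\leq\theta^2\leq\abs{1-\langle\xi,\xi'\rangle}$. Using~\eqref{Eqn:Gromov},
we may therefore include the factor $e^{2s\kappa}$ in the integral. Since
$\int_0^{2\pi}\abs{1-(1-\theta^2)e^{i\varphi}}^{-s}d\varphi\leq C\theta^{2-2s}$, we
obtain
\begin{equation}\label{Eqn:Sum2}
\sum e^{2s\kappa(\sigma,\sigma')-s\abs{\sigma'}}
\leq Cm^{-s/2}e^{(2-s)R}\,\theta^{2-2s}.
\end{equation}

It remains to sum over $x'$. Among the sources, the $i$-th nearest line has
$\theta\geq(i/b)^{1/4}/C$, so $\sum\theta^{2-2s}\leq Cb$ because $s<3$. Among the
targets it has $\theta\geq(i/N)^{1/2}/C$, so $\sum\theta^{2-2s}\leq CN^{s-1}$ because
$s>2$. For the return point, $\theta\geq\theta_j$. The contribution of $\Sigma_j$ is
therefore at most
\[
C\bigl(b\,m^{1-s}+m^{-s/2}(m')^{1-s/2}N^{s-1}+\theta_j^{2-2s}m^{1-s}\bigr).
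\]
The first two terms are of order $N^{-2\alpha+\alpha^2+4\alpha^3}$ and
$N^{-\alpha^2+2\alpha^3}$. Since $\alpha<\frac14$, all three tend to $0$.
\end{proof}

Let $\Sigma_j'$ and $T_j$ be given by Lemma~\ref{Lem:Time} for $N=N_j$ and $r=r_j$.
By that lemma we may impose the last condition
\begin{equation}\label{Eqn:Tube}
\tfrac14r_j\,e^{-\max T_j}\geq3e^{-N_j}.
\end{equation}

\begin{prop}\label{Prop:Constant}
Every holomorphic function on $M$ is constant, and $M$ has no continuous
plurisubharmonic exhaustion.
\end{prop}

\begin{proof}
Let $K_j\subset M$ be the closed $r_j$-neighbourhood of $c_j$. Let $v$ be continuous
and plurisubharmonic on $M$, normalized by $\max_{K_1}v=0$. We show by induction
that $v\leq0$ on every $K_j$.

Suppose that $v\leq0$ on $K_j$. Pull $v$ back to the covering $M_j$ of $M$, and then
to $X$. For $z\in L_0$ lying over $\Sigma_j'$, put
\[
V(z)=\max\Bigl\{v(z,w);\
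\abs{w}\leq\tfrac14r_j\,e^{-T_j(z)}\sqrt{1-\abs{z}^2}\Bigr\}.
\]
Since $\pi_1(\Sigma_j)\subset H$, this is a continuous function on $\Sigma_j'$. We
have $\Delta\log\sqrt{1-\abs{z}^2}=-2=\Delta T_j$. So the bound on $\abs{w}$ is
locally of the form $\abs{f(z)}$ with $f$ holomorphic, and
$V(z)=\max_{\abs{w}\leq1}v(z,f(z)w)$ is subharmonic.

The boundary of $\Sigma_j'$ consists of $c_j$ and of circles of radius $r_j/2$ about
the sources, and the sources are mapped to $p_j\in c_j$. Over this boundary, the
points $(z,w)$ in question are therefore mapped into $K_j$. Hence $V\leq0$ on
$\Sigma_j'$.

By~\eqref{Eqn:Tube}, we get $v\leq0$ within hyperbolic distance $3e^{-N_j}$ of the
unit discs about the targets and about the return point. In the coordinates of
$M_{j+1}$, the discs about the targets contain the sets
$L\cap\{\abs{x}\leq\frac34\}$ for $L\in\mathcal L_{N_j}$. On
$\{\abs{x}\leq\frac45\}$ the hyperbolic metric lies between the Euclidean metric and
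three times it. So Lemma~\ref{Lem:Hull} gives $v\leq0$ on the closed
$r_{j+1}$-neighbourhood of $I$. This set maps onto $K_{j+1}$, which completes the
induction. Since $\bigcup c_j$ is unbounded, $v$ is not an exhaustion.

In the coordinates of $M_1$, we have also shown that $v\leq0$ on
$L_j^*\cap\{\abs{x}\leq\frac34\}$ for all $j$. By continuity the same holds for the
lines of $\mathbb T$. These cover the distinguished boundary of $\mathbb D$, so
$v\leq0$ on $\mathbb D$. But the image of $\mathbb D$ is an open set containing
$K_1$, where $v$ takes the value $0$. Thus $v$ has a local maximum. Applied to
$v=\abs{f}-\max_{K_1}\abs{f}$, this shows that every holomorphic function $f$ on $M$
is constant.
\end{proof}

Propositions~\ref{Prop:Discrete}, \ref{Prop:Exponent} and~\ref{Prop:Constant} prove
Theorem~A. The quotients by the finitely generated subgroups are Stein
by~\cite[Corollary~2]{Sar}.

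\begin{rem}
Let $X'$ be a bounded symmetric domain containing the $3$-ball as a totally geodesic
complex submanifold, and take $n=3$ above. Since $\Gamma$ is free, its action
extends to $X'$, and $M$ is a closed submanifold of $\Gamma\backslash X'$. So $X'$
also has a non-Stein quotient by a discrete free group.
\end{rem}

\end{document}
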